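\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\renewcommand{\b}[1]{\mathbf{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tP}{\tilde{\mathbf\Phi}}
\newcommand{\ha}{\hat{\mathbf a}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{\bf Key Layers in Multi-activity Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner who can intervene in only $l$ of $k$ interdependent activities must decide which ones to use. \citet{kz} left this key layer problem open. Under a dominant diagonal condition, we give a polynomial-time rule that secures a fraction of order $1/\log l$ of the optimal welfare gain. The guarantee holds for every budget, every network and every mixture of complements and substitutes, and does not depend on the number of agents or activities. It improves to order $1/\sqrt{\log l}$ when social multipliers stay in a bounded range, and it extends, up to an explicit factor, to a different network in each activity. Ranking activities by their principal component loadings can instead lose a factor of order $l$. No constant fraction is attainable under the Small-Set Expansion Hypothesis, and without the diagonal condition the problem is as hard as general sparse principal component analysis. The method also reduces the approximation factor for the spectral profile of a regular graph from a logarithm to its square root.
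\end{abstract}

\section{Introduction}

The theory of targeting in networks mostly asks which agents a planner should act on. The key player of \citet{bcz} and the principal components of \citet{ggg} are two answers. When agents take part in many activities, another question comes first: in which activities should the planner act at all? Each one needs its own instrument, such as a subsidy scheme or an enforcement agency, and only a few instruments can be set up. The remaining activities must be reached indirectly, through their complementarity or substitutability with the chosen ones.

\citet{kz} study such partial interventions when all pairs of activities interact in the same way and share one network. The activities are then interchangeable under large budgets, and only their number matters. They close with two open directions. One is the \emph{key layer problem}, which they credit to Francis Bloch: how to choose the activities when interactions are heterogeneous. The other is to let the network differ across activities. This paper addresses both.

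The large-budget return to a set of activities is the largest eigenvalue of a principal submatrix of the welfare matrix. Choosing the best set is therefore an instance of sparse principal component analysis (sparse PCA). For that problem the general guarantee of \citet{cpr} loses a polynomial factor, $\min\{\sqrt l,k^{1/3}\}$. The rules suggested by the targeting literature do worse. Ranking activities by their loadings in the first principal component, or by their stand-alone returns, can lose a factor of order $l$.

Our main result is that the equilibrium structure reduces the loss to a logarithm. Suppose that in each activity the curvature of the private cost exceeds the combined strength of the cross-activity and network effects. With a common network, the planner can find in polynomial time $l$ activities whose welfare gain is within a factor $O(\log l)$ of the best possible. This holds at every budget, for all initial marginal utilities, for any pattern of signs, and however close the economy is to instability. With distinct networks, the factor is multiplied by the condition number of the private cost matrix. In either case the factor is $O(\sqrt{\log l})$ when the ratio of the largest to the smallest social multiplier is bounded.

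The idea is to follow a shock as it spreads across activities. Good instruments lie in groups of activities within which shocks persist. We first start from shocks to single activities and stop them once they have spread over about $l$ activities. This simple rule already loses only $O(\log^2 l)$ with a common network. We then show that when such shocks disperse quickly, the solution of a semidefinite relaxation has low effective rank and can be rounded at a small cost. Balancing the two cases takes the square root of the loss.

We also mark the limits of the result. Under the Small-Set Expansion Hypothesis the loss cannot be made constant, even when all activities are complements. If the diagonal condition is replaced by stability alone, every instance of sparse PCA arises, up to a factor of five.

\subsection*{Related Literature}

The game belongs to the linear-quadratic class of \citet{bcz}, extended to several activities by \citet{cyz}. The intervention problem is that of \citet{ggg} and \citet{kz}. Later work on multiplex networks studies equilibrium uniqueness \citep{en}, policy with coupled activities \citep{pa}, and targeting when agents face an aggregate effort constraint \citep{zz}. We know of no earlier guarantee for the choice of layers with heterogeneous interactions, apart from the small-budget limit in \citet{kz} and what follows from general sparse PCA.

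Our methods come from the study of small sets in graphs. The spectral profile of \citet{gmt} is the least eigenvalue of the Laplacian over principal submatrices of a given size. For sets of $l$ out of $k$ vertices, \citet{rst} approximate it within $O(\log(k/l))$, with a constant-factor increase in size, by Gaussian rounding of a semidefinite program. They also treat diagonally dominant matrices. A second approach uses random walks \citep{abs,kl,ot,ow}, and it too loses a logarithm when the size may grow only by a constant factor. We borrow both techniques. The new steps are their combination in Lemma~\ref{lem-round} and the argument across spectral bands in Theorem~\ref{th-matrix}. The latter is needed because the planner's objective involves a submatrix of an \emph{inverse}, and because the limit on the number of instruments must be met exactly.

Section~\ref{sect-2} sets out the model. Section~\ref{sect-3} contains the main results, and Section~\ref{sect-4} their limits. Section~\ref{sect-5} gives two extensions and Section~\ref{sect-6} concludes. Appendix~\ref{sect-A} proves three lemmas, and Appendix~\ref{sect-B} proves the results in the text.

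\section{Model}\label{sect-2}

\underline{\bf Networks}
There are $n$ agents, indexed by $i,j$, and $k$ activities or \emph{layers}, indexed by $s,t$. Activity $s$ takes place on a network whose adjacency matrix $\b G_s=(g^s_{ij})$ is symmetric and nonnegative, with zero diagonal.

\underline{\bf Payoffs}
Agent $i$ chooses $\b x_i\in\mathbb R^k$ and receives
\[
U_i=\sum_s a_i^sx_i^s-\frac12\b x_i^T\tP\b x_i+\sum_s\delta_s\sum_j g^s_{ij}x_i^sx_j^s .
\]
The symmetric matrix $\tP$ has unit diagonal and off-diagonal entries $\beta_{st}$. Activities $s$ and $t$ are complements if $\beta_{st}<0$ and substitutes if $\beta_{st}>0$. The spillover parameters $\delta_s$ may have either sign. We say that there is a \emph{common network} if $\delta_s\b G_s=\delta\b G$ for all $s$. This is the baseline model of \citet{kz}.

\underline{\bf Key Layers}
Let $W(\b a)$ be total equilibrium welfare at marginal utilities $\b a\in\mathbb R^{kn}$, and let $\ha$ be the status quo. A planner with budget $C$ and instruments in the set $\cL$ of activities gains
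\[
V(\cL,C)=\max\left\{W(\b a)-W(\ha):\ \|\b a-\ha\|^2\le C,\ \b a^s=\ha^s\text{ for all }s\notin\cL\right\}.
\]
Given an integer $1\le l\le k$, the key layer problem is
\[
V^*(l,C)=\max_{|\cL|\le l}V(\cL,C).
\]
A rule has \emph{loss at most $\alpha$} if it selects $\cL$ with $|\cL|\le l$ and $V(\cL,C)\ge V^*(l,C)/\alpha$.

\subsection{Assumptions and Notation}

\begin{assumption}\label{ass-1}
For every activity $s$, $\ \sum_{t\ne s}|\beta_{st}|+\lmax(\delta_s\b G_s)<1$.
\end{assumption}

For homogeneous complements on a common network, this is exactly the stability condition of \citet{kz}. In general it is stronger, and Proposition~\ref{pr-spca} explains its role. We require no margin in the inequality.

A vector $\b f\in\mathbb R^{kn}$ has blocks $\b f^s\in\mathbb R^n$. A $kn\times kn$ matrix $\b A$ has blocks $\b A^{st}$, and $\b A^{\cL\cL}$ is its principal submatrix on the activities in $\cL$. We call a symmetric matrix $\b A$ \emph{dominant} if there are scalars $b_{st}$ such that
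\[
\b A^{st}=b_{st}\b I_n\quad(s\ne t),\qquad \b A^{ss}\succeq\sum_{t\ne s}|b_{st}|\,\b I_n .
\]
For $n=1$ this is ordinary diagonal dominance. Dominant matrices are positive semidefinite, because
\begin{equation}\label{eq-form}
\b f^T\b A\b f=\sum_s(\b f^s)^T\Big(\b A^{ss}-\sum_{t\ne s}|b_{st}|\b I_n\Big)\b f^s+\sum_{s<t}|b_{st}|\,\|\b f^s+\operatorname{sgn}(b_{st})\b f^t\|^2 .
\end{equation}

Define
\[
\b R=\tP\otimes\b I_n,\qquad \b M=\b R-\operatorname{diag}(\delta_1\b G_1,\dots,\delta_k\b G_k),\qquad \b P=\tfrac12\b M^{-1}\b R\b M^{-1}.
\]
Under Assumption~\ref{ass-1}, $\b M$ is dominant and positive definite. Whenever $\b M$ is positive definite, so is its principal submatrix $\tP$. Let $\chi=\lmax(\tP)/\lmin(\tP)$.

The matrix $\b M^{-1}\b R$ maps the actions that agents would choose in isolation to their equilibrium actions. We call its eigenvalues the \emph{social multipliers}, denote the smallest and largest by $\mu_-$ and $\mu_+$, and put $\mu=\mu_+/\mu_-$. Without network effects, $\mu=1$.

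Throughout, $\Lambda=1+\log l$, and $c$ denotes an absolute constant that may change from one statement to the next. In statements about running time we follow the usual practice of ignoring rounding errors in spectral decompositions, one-dimensional searches, semidefinite programs and Gaussian sampling. Randomized rules succeed with probability at least $1/2$, which can be raised by repetition.

\section{Analysis}\label{sect-3}

\subsection{The Return to a Set of Layers}

Let $\Gamma(\cL)=\lmax(\b P^{\cL\cL})$. The equilibrium formulas below are those of \citet{kz}, with distinct networks.

\begin{proposition}\label{pr-1}
Suppose $\b M$ is positive definite. The unique equilibrium is $\b x=\b M^{-1}\b a$, and $W(\b a)=\b a^T\b P\b a$. For every $\cL$ and $C$,
\[
\max\left\{2\sqrt C\,\|(\b P\ha)^{\cL}\|,\ C\,\Gamma(\cL)\right\}\le V(\cL,C)\le 2\sqrt C\,\|(\b P\ha)^{\cL}\|+C\,\Gamma(\cL).
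\]
\end{proposition}

The first term is maximized by the $l$ activities with the largest $\|(\b P\ha)^s\|$. The difficulty lies in $\Gamma(\cL)$, the return to a large budget. The next example shows that two natural rankings fail.

\begin{example}
Let $l\ge2$ and suppose there are no network effects. Activities form groups that do not interact. In a group of type $(q,\eta)$ there are $q$ activities and $\beta_{st}=-(1-\eta)/(q-1)$, so Assumption~\ref{ass-1} holds. Any $j$ activities of such a group have $j/(q\eta)\le2\Gamma\le j/(q\eta)+1$. The return to a set that meets several groups is the largest of the returns to its parts.

Take one group of type $(l,l^{-2})$, one of type $(l^2,l^{-2}/2)$, and $l$ pairs of type $(2,1/(8l))$. The first group gives $2\Gamma=l^2$. The first principal component of $\b P$ is supported on the second group, where $l$ instruments give $2\Gamma\le2l+1$. The highest stand-alone returns are found in the pairs, where $2\Gamma\le8l$. Both rankings lose a factor of order $l$.
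\end{example}

To do better, we express the welfare matrix as a decreasing function of a dominant matrix.

\begin{proposition}\label{pr-2}
Suppose $\b M$ is positive definite.

(a) With a common network and $\lambda=\lmax(\delta\b G)$,
\[
\Gamma(\cL)=\lmax\big(F(\tP-\lambda\b I_k)^{\cL\cL}\big),\qquad\text{where } F(z)=\frac1{2z}+\frac{\lambda}{2z^2}.
\]
(b) With any networks,
\[
\lmin(\tP)\,\b M^{-2}\preceq2\b P\preceq\lmax(\tP)\,\b M^{-2}
\qquad\text{and}\qquad
\mu_-\b M^{-1}\preceq2\b P\preceq\mu_+\b M^{-1}.
\]
\end{proposition}

\subsection{Finding the Key Layers}

We can now state the main result.

\begin{theorem}\label{th-main}
Suppose Assumption~\ref{ass-1} holds. There is a randomized polynomial-time rule with the following guarantees, for all $l$, $C$ and $\ha$.

(a) With a common network, its loss is at most $c\min\{\Lambda,\ \mu\sqrt\Lambda\}$.

(b) With any networks, its loss is at most $c\min\{\chi\Lambda,\ \mu\sqrt\Lambda\}$.

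A deterministic polynomial-time rule has loss at most $48\min\{\Lambda^2,\mu\Lambda\}$ in case (a) and $48\min\{\chi\Lambda^2,\mu\Lambda\}$ in case (b).
\end{theorem}

The bound $c\Lambda$ in part (a) depends only on the number of instruments. In part (b), $\chi$ depends only on private costs. For instance, if $\sum_{t\ne s}|\beta_{st}|\le1/2$ for all $s$, then $\chi\le3$, and the loss is $O(\log l)$ however the networks differ and however large the social multipliers are.

Theorem~\ref{th-main} follows from a statement about matrices. Let $\b A$ be dominant and positive definite. Let $F(z)=\kappa_1/z+\kappa_2/z^2$, with $\kappa_1,\kappa_2\ge0$ not both zero. Put $p=1$ if $\kappa_2=0$ and $p=2$ otherwise. Write
\[
\b Q=F(\b A),\qquad \omega(\cL)=\lmax(\b Q^{\cL\cL}),\qquad \omega^*=\max_{|\cL|\le l}\omega(\cL).
\]

Our rules generate a list of candidate vectors. Each candidate $\b f$ proposes a set $\cL(\b f)$: sort the activities by decreasing $\|\b f^s\|$, cut the list into consecutive groups of $l$ (the last may be shorter), and keep the group with the largest $\omega$. The rule returns the best proposal.

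\underline{\bf The Diffusion Rule}
Let $T$ be the smallest $\tau\ge0$ such that
\[
\max_s\ \lmax\big((e^{-2\tau\b A})^{ss}\big)\le 1/l .
\]
For each activity $s$ take two candidates of the form $e^{-T\b A}(\b e_s\otimes\b v)$. In one, $\b v$ is a leading unit eigenvector of $(e^{-2T\b A})^{ss}$. In the other, it is a leading unit eigenvector of $(\b Qe^{-2T\b A})^{ss}$.

When $\b A=\b M$, the matrix $e^{-\tau\b A}$ describes how a displacement from equilibrium evolves if agents adjust in the direction of their marginal payoffs. The rule thus shocks one activity, waits, and looks at where the effect has gone.

\underline{\bf The Full Rule}
For $m\ge l$, let $\varepsilon_m$ be the value of the following program in $\b X\succeq0$ of order $kn$ and $\b Y\succeq0$ of order $k$:
\begin{equation}\label{eq-sdp}
\begin{aligned}
\min\quad&\tr(\b A\b X)+\sum_{s<t}|b_{st}|\,(Y_{ss}+Y_{tt}-2Y_{st})\\
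\text{s.t.}\quad&\tr\b X=1,\qquad Y_{ss}=\tr\b X^{ss}\quad\text{and}\quad\sum_t\frac{Y_{st}^2}{Y_{tt}}\le m\,Y_{ss}\quad\text{for all }s.
\end{aligned}
\end{equation}
Here $0/0=0$. This is a semidefinite program, since an upper bound on $Y_{st}^2/Y_{tt}$ is a $2\times2$ semidefinite constraint. If a unit vector $\b f$ is supported on at most $m$ activities, then $\b X=\b f\b f^T$ and $Y_{st}=\|\b f^s\|\|\b f^t\|$ are feasible. By \eqref{eq-form},
\begin{equation}\label{eq-relax}
\varepsilon_m\le2\,\b f^T\b A\b f .
\end{equation}
The full rule adds to the diffusion candidates the vectors obtained by rounding \eqref{eq-sdp} for $m=l,\dots,k$, as described in Lemma~\ref{lem-round}.

\begin{theorem}\label{th-matrix}
(a) The diffusion rule returns a set $\cL$ with $|\cL|\le l$ and $\omega^*\le47\Lambda^p\,\omega(\cL)$.

(b) The full rule runs in polynomial time and, with probability at least $1/2$, returns a set $\cL$ with $|\cL|\le l$ and $\omega^*\le c\Lambda^{p/2}\,\omega(\cL)$.
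\end{theorem}

In particular, with $n=1$ and $F(z)=1/z$, sparse PCA can be approximated within $O(\sqrt{\log l})$ whenever the inverse of the covariance matrix is diagonally dominant.

The proof decomposes the optimal intervention according to how fast its components decay under $\b A$. Fast components contribute little. Very slow components are reached almost as well by diffusing a shock to one activity, so the diffusion rule captures them up to a constant. In the remaining range, any band that matters yields a good solution of \eqref{eq-sdp}, and the rounding losses decline geometrically from band to band.

\section{Limits to Approximation}\label{sect-4}

In a $d$-regular graph, the \emph{conductance} of a nonempty vertex set $S$ is the number of edges leaving $S$ divided by $d|S|$. We use the Small-Set Expansion Hypothesis of \citet{rs} in the following form \citep[see][]{bbhksz}. For every $\eta>0$ there is $\gamma>0$ such that, for regular graphs on $k$ vertices, it is NP-hard to distinguish two cases: some set of at most $\gamma k$ vertices has conductance at most $\eta$, or all such sets have conductance at least $1-\eta$.

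\begin{theorem}\label{th-hard}
Under the Small-Set Expansion Hypothesis, it is NP-hard to approximate $V^*(l,C)$ within any constant factor. This holds even if Assumption~\ref{ass-1} is satisfied, all $\beta_{st}\le0$, and there are no network effects.
\end{theorem}

\citet{cpr} derive the corresponding result for general sparse PCA from the same hypothesis. Theorem~\ref{th-hard} shows that it persists in our class of economies. The next result shows that a guarantee like Theorem~\ref{th-main} under stability alone would apply to all of sparse PCA.

\begin{proposition}\label{pr-spca}
Suppose a polynomial-time rule has loss at most $\alpha(l)$ in every economy with positive definite $\tP$ and no network effects. Then $\max_{|\cL|\le l}\lmax(\b S^{\cL\cL})$ can be approximated within $5\alpha(l)$ in polynomial time for every positive semidefinite matrix $\b S$.
\end{proposition}

\section{Extensions}\label{sect-5}

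\subsection{Complements without a Dominant Diagonal}

When all interactions are complementary, stability alone gives a guarantee, which now depends on $\mu$ and on the size of the economy. Let $\b K=\b M^{-1}$, and let $\b h=\b K\b 1$ be the vector of Katz--Bonacich centralities of the activity--agent pairs. Call a pair $x=(s,i)$ \emph{admissible} if $h_x\ge\max_yh_y/(2k^2n^2)$. For $s\in\cL$ define
\[
I(x,\cL)=\frac1{h_x}\sum_{t\in\cL}\sum_jK_{x,(t,j)}\,h_{(t,j)} .
\]
For fixed $x$ this index is additive over activities, so it is maximized by sorting.

\begin{proposition}\label{pr-katz}
Suppose all $\beta_{st}\le0$, all $\delta_s\ge0$, and $\b M$ is positive definite. Let $(x,\cL)$ maximize $I$ over admissible $x$ and $|\cL|\le l$. Then
\[
\max_{|\cL'|\le l}\Gamma(\cL')\le c\,\mu\log(2kn)\,\Gamma(\cL).
\]
\end{proposition}

By Proposition~\ref{pr-1}, this gives a loss of the same order at every budget.

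\subsection{The Spectral Profile}

The rounding lemma also applies to the least eigenvalue of a principal submatrix.

\begin{corollary}\label{co-1}
Let $\b A$ be dominant and $\varepsilon>0$. Suppose $\lmin(\b A^{SS})\le\varepsilon$ for some set $S$ with $|S|\le l$. In randomized polynomial time one can find $S'$ with $|S'|\le80l$ and $\lmin(\b A^{S'S'})\le c\,\varepsilon\sqrt\Lambda$.

In particular, if a regular graph has a set of at most $l$ vertices with conductance at most $\phi>0$, one can find a set of at most $80l$ vertices with conductance at most $c\sqrt\phi\,\Lambda^{1/4}$.
\end{corollary}

For comparison, take $l=\sqrt k$. The algorithms of \citet{rst}, \citet{kl} and \citet{ot} then guarantee conductance $O(\sqrt\phi\,(\log k)^{1/2})$ for a set of size $O(l)$. Corollary~\ref{co-1} lowers the exponent of the logarithm to $1/4$.

\section{Conclusion}\label{sect-6}

With heterogeneous interactions, neither principal components nor stand-alone returns identify the key layers. Under a dominant diagonal, following the spread of shocks across activities does so up to a polylogarithmic factor, and a semidefinite program brings the loss down to $O(\log l)$ or $O(\sqrt{\log l})$.

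Three gaps remain. Our lower bound is conditional and excludes only constant factors, so we do not know whether these orders are optimal. With distinct networks, we have not determined whether the factor $\chi$ can be removed. Finally, the constants in the guarantee and running time of the full rule are very large, and only the diffusion rule is suited to practical use as it stands.

\newpage
\appendix
\begin{center}{\Large\bf APPENDIX}\end{center}

\section{Three Useful Lemmas}\label{sect-A}

Fix a dominant matrix $\b A$. For $\b f\ne\b0$ define
\[
\|\b f\|_*=\sum_s\|\b f^s\|,\qquad \sigma(\b f)=\frac{\|\b f\|_*^2}{\|\b f\|^2},\qquad \cR(\b f)=\frac{\b f^T\b A\b f}{\|\b f\|^2}.
\]
If $\b f$ is supported on $m$ activities, then $\sigma(\b f)\le m$. Lemmas~\ref{lem-heat} and \ref{lem-cut}(a) are block versions of arguments used for graphs by \citet{gmt}, \citet{abs} and \citet{ow}. The splitting in Lemma~\ref{lem-cut}(b) is standard in compressed sensing \citep{crt}.

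\begin{lemma}\label{lem-heat}
Let $\b f\ne\b0$, $\tau>0$ and $\b g=e^{-\tau\b A}\b f$.

(a) $\|\b g\|_*\le\|\b f\|_*$ and $\cR(\b g)\le\frac1{2\tau}\log(\|\b f\|^2/\|\b g\|^2)$.

(b) Let $\b\Pi$ be the spectral projection of $\b A$ on $[0,z]$, with $z>0$. Suppose $\|\b\Pi\b f\|^2\ge\nu\max\{\|\b f\|^2,\|\b f\|_*^2/m\}$ with $\nu>0$. If $\tau=u/(2z)$, then
\[
\sigma(\b g)\le e^um/\nu\qquad\text{and}\qquad\cR(\b g)\le z\big(1+u^{-1}\log(1/\nu)\big).
\]
\end{lemma}

\textbf{Proof of Lemma \ref{lem-heat}.}
(a) For small $h>0$, the block $\b I_n-h\b A^{ss}$ is positive semidefinite with norm at most $1-h\sum_{t\ne s}|b_{st}|$. The triangle inequality then gives $\|(\b I-h\b A)\b f\|_*\le\|\b f\|_*$. The first claim follows from $e^{-\tau\b A}=\lim_j(\b I-\tau\b A/j)^j$.

The function $\psi(\tau)=\log\|e^{-\tau\b A}\b f\|^2$ is the logarithm of a positive combination of exponentials, so it is convex. Hence $-2\cR(\b g)=\psi'(\tau)\ge(\psi(\tau)-\psi(0))/\tau$.

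(b) Combine (a) with $\|\b g\|^2\ge e^{-u}\|\b\Pi\b f\|^2$. \qed

\begin{lemma}\label{lem-cut}
Let $\b f\ne\b0$.

(a) One can compute $\b g\ne\b0$, supported on at most $4\sigma(\b f)$ activities, with $\cR(\b g)\le2\cR(\b f)$.

(b) In the setting of Theorem~\ref{th-matrix},
\[
\omega(\cL(\b f))\ge\frac{\b f^T\b Q\b f}{4\max\{\|\b f\|^2,\|\b f\|_*^2/l\}}\ge\frac14\min\Big\{1,\frac l{\sigma(\b f)}\Big\}F(\cR(\b f)).
\]
\end{lemma}

\textbf{Proof of Lemma \ref{lem-cut}.}
(a) Let $h=\|\b f\|^2/(4\|\b f\|_*)$ and $\b g^s=(1-h/\|\b f^s\|)_+\b f^s$, with $\b g^s=\b0$ if $\b f^s=\b0$. At most $\|\b f\|_*/h=4\sigma(\b f)$ blocks are nonzero, and $\|\b g\|^2\ge\|\b f\|^2-2h\|\b f\|_*=\|\b f\|^2/2$.

The map $\b f^s\mapsto\b g^s$ is the identity minus the projection on a ball, so it is odd and $1$-Lipschitz. It also multiplies each block by a scalar in $[0,1]$. Thus no term of \eqref{eq-form} increases.

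(b) Let $\b f_1,\b f_2,\dots$ be the restrictions of $\b f$ to the consecutive groups. By the ordering, $\|\b f_{j+1}\|\le\|\b f_j\|_*/\sqrt l$. Therefore
\[
\sqrt{\b f^T\b Q\b f}\le\sum_j\sqrt{\b f_j^T\b Q\b f_j}\le\sqrt{\omega(\cL(\b f))}\,\big(\|\b f\|+\|\b f\|_*/\sqrt l\big).
\]
This gives the first inequality. The second is Jensen's inequality for the convex function $F$. \qed

The next lemma is the main technical step.

\begin{lemma}\label{lem-round}
Let $m\ge l$ and $r\ge1+\log(m/l)$. Let $(\b X,\b Y)$ be feasible for \eqref{eq-sdp} with objective at most $\varepsilon$, where $\varepsilon>0$. In polynomial time one can sample a vector $\b f$ which, with probability at least $e^{-160r}/12$, is nonzero and satisfies one of the following:

(i) $\sigma(\b f)\le4l$ and $\cR(\b f)\le4\varepsilon\Lambda/r$;

(ii) $\sigma(\b f)\le20m$ and $\cR(\b f)\le c_0r\varepsilon$, where $c_0=26880$.
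\end{lemma}

\textbf{Proof of Lemma \ref{lem-round}.}
\emph{Step 1: reduction to one number per activity.}
Let $d_s=\sqrt{Y_{ss}}$, so that $\|\b d\|=1$. Below, indices range over the activities with $d_s>0$, and $\b f$ is zero on the others. Write $\rho_{st}=Y_{st}/(d_sd_t)=\b u_s^T\b u_t$ with unit vectors $\b u_s$. The last constraint of \eqref{eq-sdp} says
\begin{equation}\label{eq-spread}
\sum_t\rho_{st}^2\le m\quad\text{for all }s.
\end{equation}

Let $\xi$ be a centred Gaussian vector with covariance $\b X$, and put $\zeta^s=\xi^s/d_s$. Then $\E\|\zeta^s\|^2=1$. Define
\[
N_{st}=\E\big[(\zeta^s)^T\b A^{st}\zeta^t\big].
\]
We have $|N_{st}|\le|b_{st}|$ for $s\ne t$ and $N_{ss}\ge\sum_{t\ne s}|b_{st}|$. So $\b N$ is dominant, with blocks of size one. Also $\b d^T\b N\b d=\tr(\b A\b X)$, since $\xi^s=\b0$ when $d_s=0$.

The second term of the objective is at least $\sum_{s\ne t}|b_{st}|d_sd_t(1-\rho_{st})$. Hence, if $j\ge1$ and $0\le1-J_{st}\le j(1-\rho_{st})$ for all $s,t$, then
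\begin{equation}\label{eq-kernel}
\sum_{s,t}N_{st}d_sd_tJ_{st}\le\tr(\b A\b X)+j\sum_{s\ne t}|b_{st}|d_sd_t(1-\rho_{st})\le j\varepsilon .
\end{equation}

\emph{Step 2: sampling.}
For $\theta\ge0$ let $H_{st}=e^{-\theta^2(1-\rho_{st})}$ and $N'_{st}=N_{st}H_{st}$. The matrix $\b N'$ is also dominant. Suppose we have a vector $\b g\ne\b0$ of scalars and positive numbers $\eta,m'$ with
\begin{equation}\label{eq-need}
\b g^T\b N'\b g\le\eta\|\b g\|^2\qquad\text{and}\qquad\sum_{s,t}|g_s||g_t|H_{st}\le m'\|\b g\|^2 .
\end{equation}
Let $\gamma$ be a standard Gaussian vector independent of $\xi$, and set
\[
\varphi_s=\exp(\theta\gamma^T\b u_s-\theta^2),\qquad\b f^s=g_s\varphi_s\zeta^s .
\]
Since $\E\varphi_s\varphi_t=H_{st}$ and $\E\|\zeta^s\|\|\zeta^t\|\le1$,
\[
\E\|\b f\|^2=\|\b g\|^2,\qquad\E\,\b f^T\b A\b f=\b g^T\b N'\b g,\qquad\E\|\b f\|_*^2\le m'\|\b g\|^2 .
\]
Moreover $\E\varphi_s^4=e^{4\theta^2}$ and $\E\|\zeta^s\|^4\le3$, so Minkowski's inequality gives $\E\|\b f\|^4\le3e^{4\theta^2}\|\b g\|^4$.

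The random variable $\Psi=\|\b f\|^2-\b f^T\b A\b f/(4\eta)-\|\b f\|_*^2/(4m')$ satisfies $\Psi\le\|\b f\|^2$ and $\E\Psi\ge\|\b g\|^2/2$. By the Cauchy--Schwarz inequality, $\Pr(\Psi>0)\ge e^{-4\theta^2}/12$. On this event $\b f\ne\b0$, $\cR(\b f)\le4\eta$ and $\sigma(\b f)\le4m'$. It remains to construct $\b g$.

\emph{Step 3: some shock stays concentrated.}
Suppose $(e^{-r\b N/\varepsilon})_{ss}\ge1/l$ for some $s$. Take $\theta=0$ and $\b g=e^{-r\b N/(2\varepsilon)}\b e_s$, so that $\|\b g\|^2\ge1/l$. Lemma~\ref{lem-heat}(a), applied to $\b N$, gives \eqref{eq-need} with $\eta=\varepsilon\Lambda/r$ and $m'=l$. This yields (i).

\emph{Step 4: all shocks disperse.}
Otherwise $(e^{-r\b N/\varepsilon})_{ss}<1/l$ for all $s$. Take $\theta^2=40r$. Let $\b\Pi$ be the spectral projection of $\b N$ on $[0,16\varepsilon]$, and $\b\Pi'$ that of $\b N'$ on $[0,336r\varepsilon]$. As $\b\Pi\preceq e^{16r}e^{-r\b N/\varepsilon}$,
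\begin{equation}\label{eq-rank}
\|\b\Pi\b e_s\|^2\le e^{16r}/l\quad\text{for all }s.
\end{equation}

Let $Z_{st}=d_sd_t\rho_{st}^2$. The matrix $\b Z$ has trace one and is positive semidefinite by the Schur product theorem. Since $r\ge1$, we have $1-\rho_{st}^2\le2(1-\rho_{st})$ and $1-\rho_{st}^2H_{st}\le42r(1-\rho_{st})$. So \eqref{eq-kernel} gives $\tr(\b N\b Z)\le2\varepsilon$ and $\tr(\b N'\b Z)\le42r\varepsilon$.

It follows that $\tr((\b I-\b\Pi)\b Z)$ and $\tr((\b I-\b\Pi')\b Z)$ are at most $1/8$. By the Cauchy--Schwarz inequality, so is $|\tr((\b I-\b\Pi)(\b I-\b\Pi')\b Z)|$. Hence $\tr(\b\Pi\b\Pi'\b Z)\ge1/2$.

Define $\b q_s$ by $(\b q_s)_t=d_t\rho_{st}^2$, so that $\b Z\b e_s=d_s\b q_s$. By \eqref{eq-rank},
\[
\frac12\le\sum_sd_s(\b\Pi\b e_s)^T\b\Pi'\b q_s\le\Big(\frac{e^{16r}}l\Big)^{1/2}\Big(\sum_s\|\b\Pi'\b q_s\|^2\Big)^{1/2}.
\]
On the other hand, \eqref{eq-spread} implies that the symmetric matrix $(\rho_{st}^2)$ has norm at most $m$, and so
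\[
\sum_s\|\b q_s\|^2=\sum_td_t^2\sum_s\rho_{st}^4\le m,\qquad\sum_s\|\b q_s\|_*^2=\sum_s\Big(\sum_t\rho_{st}^2d_t\Big)^2\le m^2 .
\]
Comparing sums and using $l/m\ge e^{1-r}$, we find an activity $s$ with
\[
\|\b\Pi'\b q_s\|^2\ge\frac{l\,e^{-16r}}{8m}\Big(\|\b q_s\|^2+\frac{\|\b q_s\|_*^2}m\Big)\ge e^{-19r}\Big(\|\b q_s\|^2+\frac{\|\b q_s\|_*^2}m\Big).
\]

Apply Lemma~\ref{lem-heat}(b) to $\b N'$ and $\b q_s$, with $z=336r\varepsilon$, $\nu=e^{-19r}$ and $u=r$. We obtain $\b g$ with
\[
\b g^T\b N'\b g\le6720\,r\varepsilon\|\b g\|^2\qquad\text{and}\qquad\|\b g\|_*^2\le e^{20r}m\|\b g\|^2 .
\]
By \eqref{eq-spread}, each $s$ has $\rho_{st}\ge1/2$ for at most $4m$ indices $t$. For all other pairs $H_{st}\le e^{-20r}$. Therefore
\[
\sum_{s,t}|g_s||g_t|H_{st}\le4m\|\b g\|^2+e^{-20r}\|\b g\|_*^2\le5m\|\b g\|^2 .
\]
Thus \eqref{eq-need} holds with $\eta=6720r\varepsilon$ and $m'=5m$, which yields (ii). \qed

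\section{Proofs}\label{sect-B}

\textbf{Proof of Proposition \ref{pr-1}.}
Payoffs are strictly concave in own actions, and the first-order conditions read $\b M\b x=\b a$. Substituting them into $U_i$ gives $U_i=\frac12\b x_i^T\tP\b x_i$, so $W=\frac12\b x^T\b R\b x=\b a^T\b P\b a$.

A change $\b y$ supported on $\cL$ gains $2(\b P\ha)^T\b y+\b y^T\b P\b y$. Maximizing the two terms separately gives the upper bound. For the lower bound, take $\b y$ of length $\sqrt C$ either along $(\b P\ha)^{\cL}$, or along a leading eigenvector of $\b P^{\cL\cL}$ with the sign that makes the linear term nonnegative. \qed

\textbf{Proof of Proposition \ref{pr-2}.}
(a) In an orthonormal eigenbasis of $\delta\b G$, the matrix $\b P^{\cL\cL}$ is the direct sum of the matrices $\frac12\big(\tP(\tP-z\b I_k)^{-2}\big)^{\cL\cL}$, where $z$ runs over the eigenvalues of $\delta\b G$. These increase with $z$ in the semidefinite order for $z<\lmin(\tP)$. Since $\lambda<\lmin(\tP)$, the largest eigenvalue is attained at $z=\lambda$.

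(b) Multiply $\lmin(\tP)\b I\preceq\b R\preceq\lmax(\tP)\b I$ and $\mu_-\b M\preceq\b R\preceq\mu_+\b M$ on both sides by $\b M^{-1}$. \qed

\textbf{Proof of Theorem \ref{th-main}.}
We use Theorem~\ref{th-matrix}, which is proved next. Apply it to $\b A=\b M$ with $F(z)=1/z^2$ and with $F(z)=1/z$. With a common network, also apply it to the $k\times k$ matrix $\tP-\lambda\b I_k$ and the function of Proposition~\ref{pr-2}(a). This matrix is dominant and positive definite by Assumption~\ref{ass-1}, and $\lambda\ge0$ because $\tr\b G=0$.

Let $\cL_2$ be the output with the largest $\Gamma$. By Proposition~\ref{pr-2}, $\max_{|\cL|\le l}\Gamma(\cL)\le\alpha\Gamma(\cL_2)$, where $\alpha$ is the factor in the theorem, with $47$ in place of $48$ for the diffusion rule. Only the run that gives the smallest factor needs to succeed.

Let $\cL_1$ consist of the $l$ activities with the largest $\|(\b P\ha)^s\|$. Select $\cL=\cL_1$ if $2\sqrt C\|(\b P\ha)^{\cL_1}\|\ge C\Gamma(\cL_2)$, and $\cL=\cL_2$ otherwise. By Proposition~\ref{pr-1},
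\[
V^*(l,C)\le2\sqrt C\|(\b P\ha)^{\cL_1}\|+\alpha C\Gamma(\cL_2)\le(1+\alpha)V(\cL,C).
\]
This gives all the stated bounds. \qed

\textbf{Proof of Theorem \ref{th-matrix}.}
If $l=1$, every singleton is examined and both rules are exact. So let $l\ge2$. The function $F$ is a decreasing bijection of $(0,\infty)$, and
\begin{equation}\label{eq-F}
F(z)\le w^pF(wz)\quad\text{for }w\ge1 .
\end{equation}
Let $B$ be the value of $\omega$ at the returned set, and define $z_*$ by $F(z_*)=17B$. By Lemma~\ref{lem-cut}(b),
\begin{equation}\label{eq-none}
\text{no candidate has both }\sigma(\b f)\le4l\text{ and }\cR(\b f)\le z_*,
\end{equation}
since such a candidate would give $B\ge17B/16$.

Let $\b y$ be a unit vector supported on at most $l$ activities with $\b y^T\b Q\b y=\omega^*$. Let $\nu$ be its spectral measure for $\b A$. It is a probability measure, and $\omega^*=\int F\,d\nu$.

(a) We have $T>0$, and the inequality defining $T$ is an equality at $T$. So one diffusion candidate has $\|\b f\|^2=1/l$. By Lemma~\ref{lem-heat}(a), it has $\sigma(\b f)\le l$ and $\cR(\b f)\le\Lambda/T$. Then \eqref{eq-none} gives $T<\Lambda/z_*$.

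Let $\b Q_T=\b Qe^{-2T\b A}$, which is positive definite. The second candidate for activity $s$ has $\|\b f\|^2\le1/l$, $\|\b f\|_*\le1$ and $\b f^T\b Q\b f=\lmax(\b Q_T^{ss})$. Lemma~\ref{lem-cut}(b) gives $\lmax(\b Q_T^{ss})\le4B/l$. By the triangle inequality,
\[
\b y^T\b Q_T\b y\le\Big(\sum_s\|\b y^s\|\,\lmax(\b Q_T^{ss})^{1/2}\Big)^2\le4B .
\]
Since $e^{-2Tz}\ge e^{-2}$ for $z\le z_*/\Lambda$, we obtain
\begin{equation}\label{eq-slow}
\int_{(0,z_*/\Lambda]}F\,d\nu\le4e^2B\le30B .
\end{equation}
By \eqref{eq-F}, the rest of the integral is at most $F(z_*/\Lambda)\le17\Lambda^pB$. This proves (a).

(b) The full rule considers all pairs of integers $(m,r)$ with $l\le m\le k$ and $1+\log(m/l)\le r\le49\sqrt\Lambda$. For each pair it draws $\lceil12e^{160r}\log(98k\sqrt\Lambda)\rceil$ independent candidates from Lemma~\ref{lem-round}, with $\varepsilon=\varepsilon_m\ge\lmin(\b A)>0$. As $e^{160r}=e^{O(\sqrt\Lambda)}=O(l)$, this takes polynomial time. With probability at least $1/2$, every pair produces a candidate satisfying (i) or (ii). Assume that this happens.

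The bound \eqref{eq-slow} still holds, because the diffusion candidates are included. Put $z_j=2^{-j}z_*/\sqrt\Lambda$. The range $z>z_0$ contributes at most $F(z_0)\le17\Lambda^{p/2}B$ to $\omega^*$.

The remaining range is covered by the bands $(z_{j+1},z_j]$ with $j\ge0$ and $w_j:=2^{-j}\sqrt\Lambda>1$. Let $\nu_j$ be the measure of band $j$. By \eqref{eq-F}, the band contributes at most $4\nu_jF(z_j)$. It suffices to prove
\begin{equation}\label{eq-band}
\nu_jF(z_j)\le c\,(j+1)^4\,2^{-j}\Lambda^{p/2}B,
\end{equation}
as the right side is summable in $j$.

If $\nu_j\le8^{-j}$, then \eqref{eq-band} follows from $F(z_j)\le17\cdot4^j\Lambda^{p/2}B$.

Suppose $\nu_j>8^{-j}$. Apply Lemma~\ref{lem-heat}(b) to $\b y$, with $z=z_j$, $u=1$, and with $l$ and $\nu_j$ in the roles of $m$ and $\nu$. Then apply Lemma~\ref{lem-cut}(a). This gives a vector supported on at most $11l/\nu_j$ activities with $\cR\le2z_j(1+j\log8)\le6(j+1)z_j$. Set
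\[
m=\min\{k,\lfloor11l/\nu_j\rfloor\},\qquad r=\lceil48(j+1)w_j\rceil .
\]
By \eqref{eq-relax}, $\varepsilon_m\le12(j+1)z_j$. The rule considers the pair $(m,r)$, because
\[
1+\log(m/l)\le1+\log11+j\log8\le r\le49(j+1)w_j\le49\sqrt\Lambda .
\]
Since $z_j\Lambda=z_*w_j$, we have $4\varepsilon_m\Lambda/r\le z_*$. So \eqref{eq-none} rules out alternative (i) of Lemma~\ref{lem-round}. Some candidate therefore satisfies (ii), and has
\[
\sigma(\b f)\le220\,l/\nu_j,\qquad\cR(\b f)\le588\,c_0(j+1)^2w_jz_j .
\]
Lemma~\ref{lem-cut}(b) and \eqref{eq-F} now give
\[
B\ge\frac{\nu_j}{880}\cdot\frac{F(z_j)}{\big(588\,c_0(j+1)^2w_j\big)^p}.
\]
As $w_j^p\le2^{-j}\Lambda^{p/2}$, this implies \eqref{eq-band}. \qed

\textbf{Proof of Theorem \ref{th-hard}.}
We use the local Cheeger inequality \citep[see, for example,][Section 2.2]{lot}. If $\b H$ is the normalized Laplacian of a regular graph and $\b f\ne\b0$, then the support of $\b f$ contains a set of conductance at most $(2\b f^T\b H\b f/\|\b f\|^2)^{1/2}$.

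Fix a small $\eta>0$. Take an instance of the hypothesis with normalized Laplacian $\b H$, and let $l=\lfloor\gamma k\rfloor$. We may assume $l\ge2$. Let $n=1$, $\ha=\b0$ and $\tP=(\b H+\eta\b I)/(1+\eta)$. This matrix has unit diagonal and nonpositive off-diagonal entries, and Assumption~\ref{ass-1} holds. We have $V^*(l,C)=C(1+\eta)\omega^*/2$, where $\omega^*$ refers to $\b Q=(\b H+\eta\b I)^{-1}$.

In the first case of the hypothesis, apply Jensen's inequality to the normalized indicator of the given set. This gives $\omega^*\ge1/(2\eta)$.

In the second case, let $l<|S|\le l/(4\eta)$. Every $l$-subset $S'$ of $S$ has $\b1_{S'}^T(\b I-\b H)\b1_{S'}\le\eta l$. Averaging over these subsets gives
\[
\frac{\b1_S^T(\b I-\b H)\b1_S}{|S|}\le\eta\,\frac{|S|-1}{l-1}\le\frac12 .
\]
So all sets of at most $l/(4\eta)$ vertices have conductance at least $1/2$. By the Cheeger inequality, every nonzero vector supported on such a set has Rayleigh quotient at least $1/8$ for $\b H$.

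Let $\b y$ be a unit vector supported on at most $l$ vertices. Suppose its spectral measure for $\b H$ gives mass at least $44\eta$ to $[0,\sqrt\eta]$. Lemma~\ref{lem-heat}(b) with $u=1$ and Lemma~\ref{lem-cut}(a) then give a vector supported on at most $l/(4\eta)$ vertices, with quotient at most $2\sqrt\eta\,(1+\log(1/(44\eta)))$. For small $\eta$ this is below $1/8$, a contradiction. Hence $\b y^T\b Q\b y\le44+\eta^{-1/2}$.

The ratio of $1/(2\eta)$ to $44+\eta^{-1/2}$ is unbounded as $\eta\to0$. \qed

\textbf{Proof of Proposition \ref{pr-spca}.}
Scale $\b S\ne\b0$ so that its largest diagonal entry is one, and let $\omega$ be the value sought. Put $\b N=(\b S+\b I)^{-1}$ and $\b D=\operatorname{diag}(\sqrt{1-N_{ss}})$. Consider $n=1$, $\ha=\b0$ and
\[
\tP=\begin{pmatrix}\b N+\b D^2&\b D\\ \b D&\b I\end{pmatrix}.
\]
This matrix has unit diagonal and is positive definite. For $\b y=(\b y_1,\b y_2)$, block inversion gives
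\[
2\b y^T\b P\b y=\b y^T\tP^{-1}\b y=(\b y_1-\b D\b y_2)^T(\b S+\b I)(\b y_1-\b D\b y_2)+\|\b y_2\|^2 .
\]
Taking $\b y_2=\b0$ shows that the rule returns $\cL$ with $2\Gamma(\cL)\ge\omega/\alpha(l)$.

Let $\cL'$ be the set of indices of $\b S$ with at least one copy in $\cL$, so $|\cL'|\le l$. For unit $\b y$ we have $\|\b y_1-\b D\b y_2\|^2\le2$. Hence $2\Gamma(\cL)\le2\lmax(\b S^{\cL'\cL'})+3$. Either $\cL'$ or a singleton with diagonal entry one therefore has value at least $\omega/(5\alpha(l))$. \qed

\textbf{Proof of Proposition \ref{pr-katz}.}
Write $N=kn$, $\bar h=\max_xh_x$, $\omega(\cL)=\lmax(\b K^{\cL\cL})$ and $\omega^*=\max_{|\cL|\le l}\omega(\cL)$. A positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse, so $\b K\ge0$ and $\b h>0$. Every entry of $\b K$ is at most $\omega^*$, so $\bar h\le N\omega^*$.

First we bound the maximal index from below. Let $\cL^*$ attain $\omega^*$, with a nonnegative unit eigenvector $\b y$ extended by zero. Then $\omega^*y_x\le h_x$ for all $x$, so $\b y^T\b h\ge\omega^*$. Also
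\[
\sum_xy_xh_xI(x,\cL^*)=\omega^*\,\b y^T\b h,
\]
where $x$ runs over pairs whose activity is in $\cL^*$. Each term is at most $h_x^2\bar h/\omega^*\le Nh_x^2$. The pairs that are not admissible thus contribute at most $\bar h^2/(4N^2)\le\omega^*\b y^T\b h/4$ in total. Hence some admissible $x$ has $I(x,\cL^*)\ge3\omega^*/4$.

Next we bound the index from above, by the standard comparison between an exit time and a principal eigenvalue. Fix $\cL$, with complement $\mathcal H$, and let
\[
\b\Sigma=(\b K^{\cL\cL})^{-1}=\b M^{\cL\cL}-\b M^{\cL\mathcal H}(\b M^{\mathcal H\mathcal H})^{-1}\b M^{\mathcal H\cL}.
\]
Its off-diagonal entries are nonpositive, so $e^{-\tau\b\Sigma}\ge0$ entrywise. From $\b M\b h=\b1$ we get $\b\Sigma\b h^{\cL}=\b1-\b M^{\cL\mathcal H}(\b M^{\mathcal H\mathcal H})^{-1}\b1\ge0$. So $e^{-\tau\b\Sigma}\b h^{\cL}$ is entrywise nonincreasing in $\tau$. For admissible $x$ with activity in $\cL$,
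\begin{align*}
h_xI(x,\cL)=\int_0^\infty(e^{-\tau\b\Sigma}\b h^{\cL})_x\,d\tau
&\le\int_0^\infty\min\{h_x,\ e^{-\tau/\omega(\cL)}\|\b h\|\}\,d\tau\\
&\le h_x\,\omega(\cL)\big(1+\log(2N^{5/2})\big).
\end{align*}
The maximizer of $I$ therefore satisfies $\omega^*\le c\log(2N)\,\omega(\cL)$. Proposition~\ref{pr-2}(b) completes the proof. \qed

\textbf{Proof of Corollary \ref{co-1}.}
By \eqref{eq-relax}, $\varepsilon_l\le2\varepsilon$. Apply Lemma~\ref{lem-round} with $m=l$, $r=\sqrt\Lambda$ and the bound $2\varepsilon$, drawing $\lceil12e^{160r}\rceil$ samples. With probability at least $1/2$, one of them has $\sigma(\b f)\le20l$ and $\cR(\b f)\le2c_0\varepsilon\sqrt\Lambda$. Lemma~\ref{lem-cut}(a) gives a vector whose support is the required set $S'$.

For the last claim let $\b A$ be the normalized Laplacian. The Rayleigh quotient of an indicator vector is the conductance of its set, so we may take $\varepsilon=\phi$. The local Cheeger inequality then gives the desired set, as a level set of the absolute values of the vector just constructed. \qed

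\begin{thebibliography}{99}

\bibitem[Arora et~al.(2015)]{abs}
Arora, S., B. Barak and D. Steurer (2015). Subexponential algorithms for unique games and related problems. \emph{Journal of the ACM} 62(5).

\bibitem[Ballester et~al.(2006)]{bcz}
Ballester, C., A. Calv\'o-Armengol and Y. Zenou (2006). Who's who in networks. Wanted: the key player. \emph{Econometrica} 74(5), 1403--1417.

\bibitem[Barak et~al.(2012)]{bbhksz}
Barak, B., F. Brand\~ao, A. Harrow, J. Kelner, D. Steurer and Y. Zhou (2012). Hypercontractivity, sum-of-squares proofs, and their applications. \emph{Proceedings of STOC}.

\bibitem[Cand\`es et~al.(2006)]{crt}
Cand\`es, E., J. Romberg and T. Tao (2006). Stable signal recovery from incomplete and inaccurate measurements. \emph{Communications on Pure and Applied Mathematics} 59(8), 1207--1223.

\bibitem[Chan et~al.(2016)]{cpr}
Chan, S.~O., D. Papailiopoulos and A. Rubinstein (2016). On the approximability of sparse PCA. \emph{Proceedings of COLT}.

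\bibitem[Chen et~al.(2018)]{cyz}
Chen, Y.-J., Y. Zenou and J. Zhou (2018). Multiple activities in networks. \emph{American Economic Journal: Microeconomics} 10(3), 34--85.

\bibitem[Ebrahimi and Naghizadeh(2024)]{en}
Ebrahimi, R. and P. Naghizadeh (2024). United we fall: on the Nash equilibria of multiplex and multilayer network games. arXiv:2402.06108.

\bibitem[Galeotti et~al.(2020)]{ggg}
Galeotti, A., B. Golub and S. Goyal (2020). Targeting interventions in networks. \emph{Econometrica} 88(6), 2445--2471.

\bibitem[Goel et~al.(2006)]{gmt}
Goel, S., R. Montenegro and P. Tetali (2006). Mixing time bounds via the spectral profile. \emph{Electronic Journal of Probability} 11, 1--26.

\bibitem[Kor and Zhou(2023)]{kz}
Kor, R. and J. Zhou (2023). Multi-activity influence and intervention. \emph{Games and Economic Behavior} 137. arXiv:2106.09410.

\bibitem[Kwok and Lau(2012)]{kl}
Kwok, T.~C. and L.~C. Lau (2012). Finding small sparse cuts locally by random walk. arXiv:1204.4666.

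\bibitem[Lee et~al.(2014)]{lot}
Lee, J.~R., S. Oveis Gharan and L. Trevisan (2014). Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{Journal of the ACM} 61(6). arXiv:1111.1055.

\bibitem[O'Donnell and Witmer(2012)]{ow}
O'Donnell, R. and D. Witmer (2012). Markov chain methods for small-set expansion. arXiv:1204.4688.

\bibitem[Oveis Gharan and Trevisan(2012)]{ot}
Oveis Gharan, S. and L. Trevisan (2012). Approximating the expansion profile and almost optimal local graph clustering. \emph{Proceedings of FOCS}.

\bibitem[Parasnis and Amin(2024)]{pa}
Parasnis, R. and S. Amin (2024). Optimal interventions in coupled-activity network games: application to sustainable forestry. arXiv:2404.13662.

\bibitem[Raghavendra and Steurer(2010)]{rs}
Raghavendra, P. and D. Steurer (2010). Graph expansion and the unique games conjecture. \emph{Proceedings of STOC}.

\bibitem[Raghavendra et~al.(2010)]{rst}
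Raghavendra, P., D. Steurer and P. Tetali (2010). Approximations for the isoperimetric and spectral profile of graphs and related parameters. \emph{Proceedings of STOC}, 631--640.

\bibitem[Zenou and Zhou(2026)]{zz}
Zenou, Y. and J. Zhou (2026). Games on multiplex networks. \emph{American Economic Review} 116(4), 1415--1458.

\end{thebibliography}
\end{document}
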